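# A loop expansion around the extended Plefka equations: kinetic Ising dynamics on a given random network to all orders

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the kinetic Ising model with parallel update for a given realization of dense random couplings. Numerical work suggests that the extended Plefka equations predict its magnetizations with an error that vanishes with the system size $N$. We show that these equations are the first member of a hierarchy of approximations, obtained by expanding around their single-spin process. For every $k$, level $k$ gives the marginals of any fixed number of spins with mean squared error $O(N^{-k})$. This is proved on any fixed time window, at any temperature, for any degree of coupling symmetry and for arbitrary external fields. The rate is sharp for every $k$. The magnetizations can be computed to this accuracy with $O(N^{2+\lfloor k/2\rfloor})$ operations and $O(N)$ single-spin integrals, whereas direct simulation takes of order $N^{k+2}$ operations. We give the first correction in closed form.

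## 1. Introduction

The theory of kinetic Ising spin glasses addresses two questions: the behaviour of order parameters averaged over the couplings, and the dynamics of one given network. The second is the one that arises in inference, where predictions are needed spin by spin.

For the averaged problem, the parallel dynamics reduces to a single spin with memory and coloured noise [2]. For a given network, Roudi and Hertz [3] derived dynamical TAP equations at weak coupling, and Mézard and Sakellariou [4] treated fully asymmetric couplings. Bachschmid-Romano, Battistin, Opper and Roudi [1] combined site-dependent fields with memory and noise in their extended Plefka expansion (see [5] for soft spins). In their simulations its error decreased with $N$ at all the coupling strengths and symmetries tested, but no error bound was derived. Pairwise approximations were later developed by Aguilera, Moosavi and Shimazaki [6].

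Rigorous work on related dynamics has concentrated on the leading order. Dandi, Gamarnik, Pernice and Zdeborová [7] justified the dynamical cavity method for first order algorithms. Jones and Pesenti [8] showed that tree diagrams describe polynomial iterations entry by entry, up to $N^{-1/2}$ and logarithmic factors. Arnese and Hu [9] proved quenched convergence at rate $N^{-1/2}$ for asymmetric Langevin spin glasses. These rates correspond to a mean squared error of order $1/N$.

Here we compute the corrections to every order. We first construct a diagrammatic series around the extended Plefka process, in which causality leaves finitely many shapes of diagram at each order in $N^{-1/2}$. We then prove that the series describes the true dynamics, through an Edgeworth expansion of the cavity field. To our knowledge this is the first approximation of these dynamics with a proven error smaller than any prescribed power of $N$.

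Several ingredients have precedents. Loop corrections to static mean field theories go back to [10, 11, 12], and for equilibrium models at high temperature there are now polynomial-time algorithms of arbitrary inverse-polynomial accuracy [13, 14]. Our interpolation follows the idea of variational perturbation theory, used in [1] with a Gaussian reference, and of Talagrand's cavity interpolation [15]. The power counting adapts that of [8, 16] to weights that depend on the couplings, by a device familiar from fluctuation averaging for random matrices [17]. The evaluation of diagrams uses the relation between subgraph sums and homomorphism sums [18].

## 2. The dynamical model

The trajectories of $N$ spins $s_i(t)=\pm1$, $0\le t\le T$, have probability

$$
{\rm P}(s)=\prod_i\pi_i(s_i(0))\prod_{t<T}\rho\big(s_i(t+1)g_i(t)\big),\qquad g_i=h_i+\sum_jJ_{ij}s_j,\qquad \rho(x)=\frac{e^x}{2\cosh x}. \tag{1}
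$$

The initial laws $\pi_i$ and the external fields $h_i(t)$ are arbitrary and do not depend on $J$. We write $\mathsf E$ for the average over (1) at fixed $J$. Time indices are suppressed where possible, and dot products run over $0\le t<T$.

We set $J_{ii}=0$ and attach to each bond $e=\{i,j\}$ the pair $J_e=(J_{ij},J_{ji})$. Different pairs are independent, and for some $\gamma>0$

$$
|\mathbb E_JJ_{ij}|\le\gamma/N,\qquad \mathbb E_J\exp(NJ_{ij}^2/\gamma^2)\le2. \tag{2}
$$

The two members of a pair may be correlated in any way, and the pairs need not have the same law. This includes the Sherrington–Kirkpatrick couplings of [1] at every strength and symmetry.

The $L^p$ norm over the couplings is written $\|\cdot\|_p$. The operator norm $\|J\|$ has bounded moments and exceeds a constant $\Lambda$ with exponentially small probability; this is the standard bound for independent sub-Gaussian entries [19, Theorem 4.4.5], applied to the two triangular parts of $J$. An event has *overwhelming probability* if its complement has probability $O(N^{-k})$ for every $k$.

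Implied constants may depend on $T$, $\gamma$, $p$, the order of an expansion and the number of sites singled out. They never depend on $N$, $h$, $\pi$ or the choice of those sites.

## 3. The extended Plefka equations

The approximation of [1] replaces (1) by independent spins, each updated in the field

$$
g_i=u_i+\phi_i+K_i\,\delta s_i,\qquad \delta s_i=s_i-m_i. \tag{3}
$$

Here $\phi_i$ is a centred Gaussian process with covariance $Q_i$, and

$$
u_i=h_i+\sum_jJ_{ij}m_j,\qquad Q_i=\sum_jJ_{ij}^2C_j,\qquad K_i=\sum_jJ_{ij}J_{ji}R_j. \tag{4}
$$

The quantities $m_j(t)$, $C_j(t,t')$ and $R_j(t,t')$ are the mean, the connected correlation and the response of spin $j$ in the process (3). Since $R_j(t,t')=0$ for $t'\ge t$, the equations are solved forward in time. The plus sign of the retarded term follows from the effective fields in appendix D of [1]. The field displayed in section 5 of that paper has the opposite sign, and the cancellation in Lemma 2 below requires the present one.

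Let $w_i(\sigma;y)$ be the probability of the trajectory $\sigma$ when an extra field $y$ is added to (3), with $u_i,Q_i,K_i,m_i$ held fixed. We use $\zeta_i(t)=\partial/\partial y_i(t)$ as a conjugate field and define, for a multi-index $\nu$,

$$
\langle f(s_i)\,\zeta_i^\nu\rangle=\sum_\sigma f(\sigma)\,\partial_y^\nu w_i(\sigma;0).
$$

Brackets involving several sites factorize. By normalization and the definitions of $m,C,R$,

$$
\langle\delta s_i\rangle=0,\qquad\langle\zeta_i^\nu\rangle=0\ \ (\nu\ne0),\qquad\langle\delta s_i\delta s_i^\top\rangle=C_i,\qquad\langle\delta s_i\zeta_i^\top\rangle=R_i. \tag{5}
$$

Call a function of $J$ *regular* if it and each of its derivatives with respect to entries of $J$ are $O((1+\|J\|)^\kappa)$, with $\kappa$ allowed to depend on the order of the derivative. Appendix A proves the following.

**Lemma 1.** *Every $\partial_y^\nu w_i(\sigma;0)$ is bounded and regular. So are the entries of $m_i$, $C_i$ and $R_i$.*

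## 4. Loop expansion

### 4.1 Interpolation

Give each bond a parameter $\alpha_e=\alpha_{ij}\in[0,1]$ and update the spins in the fields

$$
g_i=u_i+\phi_i^\alpha+\sum_j\Big[\alpha_{ij}J_{ij}\,\delta s_j+(1-\alpha_{ij}^2)J_{ij}J_{ji}R_j\,\delta s_i\Big]. \tag{6}
$$

The $\phi_i^\alpha$ are independent centred Gaussian processes with covariances $\sum_j(1-\alpha_{ij}^2)J_{ij}^2C_j$, and $m,C,R$ keep the values of section 3. This process equals (3) at $\alpha=0$ and (1) at $\alpha=1$. Where a single $\alpha$ appears, all bond parameters are equal. We write $\mathsf E_\alpha$ for its average, and $\mathsf E_\alpha^B$ when the spins of a set $B$ are clamped, that is, forced to follow given trajectories $\sigma_B$.

A shift $y$ of the field acts on $w_i$ as $e^{y\cdot\zeta_i}$, and a change $\Delta Q$ of the covariance acts as $e^{\zeta_i\cdot\Delta Q\zeta_i/2}$. Hence, as a Taylor series in the $\alpha_e$,

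$$
\mathsf E_\alpha F=\Big\langle F\exp\sum_{i\ne j}V_{ij}\Big\rangle,\qquad
V_{ij}=\alpha_{ij}J_{ij}\,\zeta_i\cdot\delta s_j-\alpha_{ij}^2\Big[\tfrac12J_{ij}^2\,\zeta_i\cdot C_j\zeta_i+J_{ij}J_{ji}\,\zeta_i\cdot R_j\delta s_i\Big]. \tag{7}
$$

Clamping a site $a$ amounts to setting $s_a=\sigma_a$ and $\zeta_a=0$.

### 4.2 Diagrams

Let $U_e^{(r)}$ be the coefficient of $\alpha_e^r$ in $\exp(V_{ij}+V_{ji})$. It is homogeneous of degree $r$ in the explicit factors $J_{ij},J_{ji}$. A *diagram* $\mu$ assigns a multiplicity $\mu_e\ge0$ to each bond. Its *degree* is $n(\mu)=\sum_e\mu_e$, and its weight in (7) is $\langle F\prod_eU_e^{(\mu_e)}\rangle$.

The observed and clamped sites form the set $D$ of *roots*. The graph of $\mu$ consists of the roots and the bonds with $\mu_e>0$. If it has $E$ bonds and $v$ non-root vertices, we put

$$
b=E-v,\qquad x=\sum_e(\mu_e-2)_+,\qquad {\rm ord}(\mu)=b+x.
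$$

For a connected graph with one root, $b$ is the number of independent loops. We call $\mu$ *admissible* if

1. every vertex is within distance $T$ of a root in the graph of $\mu$;
2. every non-root vertex that lies on only one bond is attached by a bond of multiplicity at least three.

It is useful to average over the non-root sites only, fixing $s_D=\sigma_D$ and treating the $\zeta_a$, $a\in D$, as numbers. These partial averages of $\prod_eU_e^{(\mu_e)}$ are the Taylor coefficients of

$$
\mathcal Z(\alpha;\zeta)=\mathsf E^D_\alpha\exp\sum_{a\in D}\sum_jV_{aj}. \tag{8}
$$

**Lemma 2.** *If $\mu$ is not admissible, its partial average, and hence its weight, vanishes. If $\mu$ is admissible, then $n(\mu)\le(4T+2)\,{\rm ord}(\mu)$.*

*Proof.* Suppose condition 1 fails. Some bond $e$ then has both ends at distance at least $T$ from $D$. Set all parameters outside the graph to zero. The parameter $\alpha_e$ enters only the update rules of the ends of $e$, so it affects a spin at distance $r$ from $e$ no earlier than time $r+1$. The exponent in (8) involves spins within distance one of $D$, at times less than $T$. Thus (8) does not depend on $\alpha_e$, and the coefficient vanishes.

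Suppose next that a non-root $j$ lies only on the bond $\{i,j\}$. By (5), the average of $U^{(1)}$ over site $j$ is zero, and

$$
\tfrac12\big\langle(J_{ij}\zeta_i\cdot\delta s_j+J_{ji}\zeta_j\cdot\delta s_i)^2\big\rangle_j=\tfrac12J_{ij}^2\zeta_i\cdot C_j\zeta_i+J_{ij}J_{ji}\zeta_i\cdot R_j\delta s_i .
$$

This cancels the second order term of $V_{ij}$. The second order term of $V_{ji}$ averages to zero because ${\rm tr}(R_iR_j)=0$. So $U^{(2)}$ also averages to zero.

For admissible $\mu$, merge the roots and take a breadth-first spanning tree. It has depth at most $T$ and omits $b$ bonds. Each of its leaves either ends an omitted bond or is attached by a bond of multiplicity at least three. Hence $v\le T(2b+x)$, and $n\le2(v+b)+x\le(4T+2)(b+x)$. ∎

Up to relabelling non-root sites, there are therefore finitely many admissible *shapes* of each order. The only one of order zero is the empty diagram. The size of each shape is given by the next lemma, proved in appendix B.

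**Lemma 3.** *Fix a graph in which every vertex is connected to a root, with a monomial $M_e$ of degree $\mu_e\ge1$ in $J_e$ on each bond. Let*

$$
S=\sum_\iota W_\iota(J)\prod_eM_e(J_{\iota(e)}),
$$

*where $\iota$ runs over the placements of the non-root vertices on distinct non-root sites, and the $W_\iota$ are uniformly regular. Then $\|S\|_p=O(N^{-(b+x)/2})$ for every finite $p$.*

By Lemma 1, the total weight of a shape is a bounded sum of such expressions. Consequently the coefficient $f_n$ of $\alpha^n$, either in $\mathsf E_\alpha^BF$ or in a $\zeta$-coefficient of (8), satisfies

$$
\|f_n\|_p=O\big(N^{-\max\{1,\;n/(4T+2)\}/2}\big),\qquad n\ge1. \tag{9}
$$

### 4.3 Equations for the marginals

Let $F$, with $|F|\le1$, be a function of the trajectories of a fixed number of spins. Taking these as roots, define the approximation of level $k$ by

$$
F^{[k]}=\sum_{\mu\ {\rm admissible},\ {\rm ord}(\mu)<k}\Big\langle F\prod_eU_e^{(\mu_e)}\Big\rangle. \tag{10}
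$$

Level one is the extended Plefka prediction $\langle F\rangle$. Our main result is the following.

**Theorem 1.** *Under (2), for all fixed $T$, $k\ge1$ and $p<\infty$,*

$$
\big\|\mathsf EF-F^{[k]}\big\|_p=O(N^{-k/2}).
$$

*The same bound holds for the Taylor polynomial of $\mathsf E_\alpha F$ of degree $(4T+2)(k-1)$, evaluated at $\alpha=1$.*

The choice $F=s_i(t)$ gives the magnetizations, with mean squared error $O(N^{-k})$. The choice $F=s_i(t)s_j(t')$ gives the correlations. By Markov's inequality, with overwhelming probability the error is at most $N^{-k/2+\varepsilon}$ at all sites simultaneously, for any $\varepsilon>0$.

The bound (9) does not by itself prove the theorem, since it says nothing about the remainder of the series at $\alpha=1$. That is the subject of section 5.

### 4.4 The first correction

With a single root $i$, an admissible diagram of order one is either a path ending in a triple bond, or a ring joined to $i$ by a possibly empty path. We evaluate the rings in which all bonds are single.

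For a path $\omega=(v_0,\dots,v_r)$ put

$$
P_\omega=J_{v_0v_1}R_{v_1}J_{v_1v_2}\cdots R_{v_{r-1}}J_{v_{r-1}v_r}.
$$

A single bond puts $\delta s$ on one end and $\zeta$ on the other. By (5), a non-root vertex on two such bonds contributes $R$, $C$ or zero, according to whether it carries one, no or two factors $\zeta$. The rings through a site $v$ therefore reduce to

$$
L_v=\sum_{\omega:v\to v}\zeta_v\cdot P_\omega\,\delta s_v+\frac12\sum_{j\ne v}\ \sum_{\omega,\omega':v\to j}\zeta_v\cdot P_\omega C_jP_{\omega'}^\top\zeta_v . \tag{11}
$$

The first sum runs over oriented cycles of length at least three. The second runs over ordered pairs of distinct self-avoiding paths that share only their end points. These terms correct the memory kernel and the noise covariance, respectively.

Causality gives $\langle\zeta_vL_v\rangle=0$, which fixes the orientation of the path from $i$ to the ring. The total weight is

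$$
m_i^{\rm ring}(t)=\langle s_i(t)L_i\rangle+\sum_{v\ne i}\sum_{\omega:i\to v}\big[R_iP_\omega\langle s_vL_v^\omega\rangle\big](t), \tag{12}
$$

where $\omega$ is self-avoiding and $L_v^\omega$ retains the rings that meet $\omega$ only at $v$.

If all third moments of the pairs $J_e$ vanish, as for centred Gaussian couplings, the other diagrams of order one are $O(1/N)$ in $L^2$ (appendix B). Theorem 1 then gives

$$
\mathbb E_J\big[\mathsf Es_i(t)-m_i(t)-m_i^{\rm ring}(t)\big]^2=O(N^{-2}). \tag{13}
$$

## 5. Summing the expansion

Call a family of random functions $f(\alpha)$, with Taylor coefficients $f_r$, *summable* if for every $k,p$ there is $n_0$ such that

$$
\Big\|f(1)-\sum_{r\le n}f_r\Big\|_p=O(N^{-k})\qquad\text{for each fixed }n\ge n_0,
$$

uniformly over the family. Summability is preserved under multiplication by $\alpha$. Because $k$ is arbitrary, it is also preserved under linear combinations of polynomially many members, with coefficients polynomially bounded in every $L^p$. This freedom lets us lose powers of $N$ at each time step.

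**Proposition.** *Let $A,B$ be disjoint sets of bounded size, and let $F$, with $|F|\le1$, depend on $s_A$ up to time $t\le T$. Then $\mathsf E_\alpha^BF$ is summable.*

Theorem 1 follows by taking $B=\emptyset$ and a large $n$. By Lemma 2, the partial sum contains all admissible diagrams of order less than $k$ as soon as $n\ge(4T+2)(k-1)$. By Lemma 3, its finitely many other shapes are $O(N^{-k/2})$.

We prove the proposition by induction on $t$, for all sizes of $A$ and $B$ together. At $t=0$ nothing depends on $\alpha$.

### 5.1 Reduction to the cavity field

It suffices to treat the probability $f(\alpha)$ that $s_A=\sigma_A$ up to time $t$. Continue $\sigma_A$ arbitrarily and let $D=A\cup B$. In (8), keep the variables $\zeta_a(\tau)$ with $a\in A$, $\tau<t$, set the others to zero, and write $\mathcal Z=\sum_\nu Z_\nu(\alpha)\zeta^\nu$. We use the maximum norm for $\zeta$.

Each $Z_\nu(\alpha)$ is a combination of $O(N^{|\nu|})$ moments under $\mathsf E_\alpha^D$, involving at most $|\nu|$ spins at times before $t$. By the induction hypothesis it is summable. Its series starts at order $\alpha^{|\nu|}$, so (9) gives

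$$
\|Z_\nu(1)\|_p=O\big(N^{-\max\{1,\;|\nu|/(4T+2)\}/2}\big),\qquad\nu\ne0, \tag{14}
$$

and the same bound for each of its Taylor coefficients.

To express $f$ through $\mathcal Z$ we use

$$
\rho(x)=\int\frac{e^{(1+\mathrm i\xi)x}}{4\cosh(\pi\xi/2)}\,d\xi .
$$

Apply this to $\rho(\sigma(h+X))$ directly if $\sigma h\le0$, and after writing $\rho(x)=1-\rho(-x)$ otherwise. We obtain

$$
\prod_{a\in A}\pi_a(\sigma_a(0))\prod_{\tau<t}\rho\big(\sigma_a(\tau+1)[h_a(\tau)+X_a(\tau)]\big)=\int e^{\zeta\cdot X}\,\varpi(d\zeta).
$$

Here $\varpi$ is a non-random complex measure on the strip $|{\rm Re}\,\zeta|\le1$, and $\int e^{|{\rm Im}\,\zeta|}\,|\varpi|(d\zeta)=O(1)$ uniformly in $h$. Inserting $X_a=g_a-h_a$ from (6) and averaging over $\phi_a^\alpha$ gives the exact formula

$$
f(\alpha)=\int e^{q_0(\zeta)}\mathcal Z(\alpha;\zeta)\,\varpi(d\zeta),\qquad q_0=\sum_{a\in A}\Big[\zeta_a\cdot(u_a-h_a+K_a\delta\sigma_a)+\tfrac12\zeta_a\cdot Q_a\zeta_a\Big]. \tag{15}
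$$

As a Taylor series in $\alpha$, therefore,

$$
f(\alpha)=\sum_\nu\psi_\nu Z_\nu(\alpha),\qquad\psi_\nu=\int\zeta^\nu e^{q_0}\,d\varpi. \tag{16}
$$

The $\psi_\nu$ are $y$-derivatives of extended Plefka probabilities, so they are bounded. It remains to show that (16) can be truncated at $\alpha=1$.

### 5.2 Edgeworth expansion

At $\alpha=1$ the integrand of (15) is the generating function of the cavity field,

$$
G(\zeta)=e^{q_0}\mathcal Z(1;\zeta)=\mathsf E_1^D\exp\sum_{a\in A}\zeta_a\cdot\sum_jJ_{aj}s_j .
$$

Let $\mathcal S=\{|{\rm Re}\,\zeta|\le1,\ |{\rm Im}\,\zeta|\le\log^2N\}$ and $c=2^{-T-4}$. The following lemma is proved in appendix D, independently of the induction.

**Lemma 4.** *There are a real quadratic polynomial $q$ with $q(0)=0$, an event $\Omega$ of overwhelming probability, and for each $n\ge1$ a decomposition $G=e^qH_n+\mathcal E_n$ into entire functions, with $H_1=1$, such that:*

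1. *on $\Omega$, the coefficients of $q$ are $O(\log N)$, and $H_n=O(N^n)$ for $|\zeta|\le N^{1/3}$;*
2. *$\|1_\Omega\,\mathcal E_n(\zeta)\|_p=O(N^{-cn})$, uniformly for $\zeta\in\mathcal S$.*

We first compare $q$ with $q_0$. Take $n=1$. Cauchy's formula on the unit polydisc and Markov's inequality show that the first two derivatives of $\log G$ at zero are within $O(N^{-c/2})$ of those of $q$, with overwhelming probability. By (14) they are also within $O(N^{-1/3})$ of those of $q_0$, with overwhelming probability. Hence the coefficients of $q-q_0$ are $O(N^{-c/2})$ on an event $\Omega'\subset\Omega$ of overwhelming probability.

Since $Q_a\ge0$, it follows that on $\Omega'$ we have $|e^{q_0}|\le N^\kappa$ on the whole strip and $|e^{-q_0}|\le N^\kappa$ on the unit polydisc, for a fixed $\kappa$.

Now take $n$ large and put $\tilde H=e^{q-q_0}H_n$. On $\Omega'$ it is $O(N^n)$ for $|\zeta|\le N^{c/4}$. By Cauchy's estimates, its Taylor polynomial of any sufficiently large degree $n'$ approximates it on $\mathcal S$ within $O(N^{-cn})$. Moreover $\mathcal Z(1;\cdot)-\tilde H=e^{-q_0}\mathcal E_n$, so the coefficients of that polynomial differ from the $Z_\nu(1)$ by $O(N^{\kappa-cn})$ in $L^p(\Omega')$. Thus, uniformly on $\mathcal S$,

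$$
\Big\|1_{\Omega'}\Big(G-e^{q_0}\sum_{|\nu|\le n'}Z_\nu(1)\zeta^\nu\Big)\Big\|_p=O(N^{2\kappa+1-cn}). \tag{17}
$$

Integrate (17) against $\varpi$. Outside $\mathcal S$, the mass of $|\varpi|$ is smaller than any power of $N$, even with a polynomial weight. There $|G(\zeta)|\le G({\rm Re}\,\zeta)$, which is polynomially bounded in $L^p(\Omega')$ by Lemma 4. The complement of $\Omega'$ is negligible too, because $f(1)$, $\psi_\nu$ and $Z_\nu(1)$ are bounded in every $L^p$. So for every $k$ and all sufficiently large $n'$,

$$
\Big\|f(1)-\sum_{|\nu|\le n'}\psi_\nu Z_\nu(1)\Big\|_p=O(N^{-k}). \tag{18}
$$

Choose also $n'\ge(8T+4)k$, and consider a long partial sum of the $\alpha$-series (16). Its finitely many terms with $|\nu|>n'$ are $O(N^{-k})$ by (9). Its terms with $|\nu|\le n'$ add up to the sum in (18) within $O(N^{-k})$, because each $Z_\nu$ is summable. Hence $f$ is summable, which completes the induction and the proof of Theorem 1. ∎

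## 6. Accuracy and computational cost

### 6.1 Sharpness of the rate

**Theorem 2.** *Let $J_{ij}=J_{ji}=\pm J_0/\sqrt N$ with independent uniform signs and $J_0>0$. Take $T=2$, uniform initial spins, $h_i(0)=0$ and $h_i(1)=h$. For all $h$ outside a countable set and every $k\ge1$, the mean squared error of (10) for $F=s_i(2)$ is of exact order $N^{-k}$.*

*Proof.* Here $m_j(0)=m_j(1)=0$, so all single-spin quantities are non-random and independent of the site. By Theorem 1 the error is $S_k+O(N^{-(k+1)/2})$ in $L^2$, where $S_k$ is the sum of the diagrams of order $k$. Expand $S_k$ in the orthonormal monomials of the signs.

Consider a graph made of $k$ four-cycles that share only the root. A diagram of order $k$ containing it has $x=0$ and no further loops. Admissibility excludes attached trees. The monomial of this graph thus comes only from the graph itself, with single bonds.

Let $J_N^2=J_0^2(N-1)/N$, let $z$ be a standard Gaussian, and put $r=R(1,0)=\mathbb E\,{\rm sech}^2(J_Nz)$. On the field times $0,1$ a product of two responses vanishes. By (11), each four-cycle therefore contributes its couplings times $r^2\zeta_i(1)^2$. The coefficient of $\prod_eJ_e$ is

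$$
r^{2k}\,\frac{d^{2k}}{dh^{2k}}\,\mathbb E\tanh\big(h+J_Nz+J_N^2r\,s_i(0)\big).
$$

As $N\to\infty$ the average tends to a bounded, non-constant, real analytic function of $h$, and the derivatives converge. Each derivative of the limit has only isolated zeros. There are of order $N^{3k}$ such graphs, each with $\prod_eJ_e^2=(J_0^2/N)^{4k}$. Away from those zeros, $\|S_k\|_2^2$ is at least a constant times $N^{-k}$. ∎

In particular the extended Plefka equations themselves have mean squared error of exact order $1/N$ in this example, and each further level is a strict improvement.

### 6.2 Evaluating the diagrams

**Theorem 3.** *All magnetizations up to time $T$ can be computed deterministically, with error $O(N^{-k/2})$ in every $L^p$, from $O(N)$ single-spin Gaussian integrals of dimension at most $T$ and $O(N^{2+\lfloor k/2\rfloor})$ arithmetic operations. For $k=2,3$ the arithmetic reduces to a bounded number of $N\times N$ matrix operations.*

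*Proof.* After expanding the time indices, (10) is a bounded combination of sums as in Lemma 3, with $b<k$ and with $W_\iota$ a product of single-site factors.

Remove the condition that the sites be distinct. The unrestricted sum equals the original one plus the restricted sums of the graphs obtained by identifying vertices. Those with a self-bond vanish, since $J_{ii}=0$. In the others, parallel bonds are merged by multiplying their monomials. We discard the graphs with $b\ge k$, which are $O(N^{-k/2})$ by Lemma 3, and treat the rest recursively. They have fewer vertices, so the recursion ends. Only unrestricted sums over connected graphs with $b\le k-1$ remain.

Such a graph has treewidth at most $1+\lceil b/2\rceil$. It is enough to check this on each block, and it is clear for an edge or a cycle. Any other block has a vertex of degree at least three. Deleting that vertex leaves the block connected, lowers $b$ by at least two, and lowers the treewidth by at most one, so the bound follows by induction.

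Summing out the vertices along a tree decomposition, with the root last, costs $O(N^{2+\lceil b/2\rceil})$ operations for all roots together. For $b\le2$ each step removes a vertex with at most two neighbours, which is a matrix product. ∎

For comparison, averaging $M$ simulated trajectories gives a mean squared error of order $1/M$, at $N^2$ operations per trajectory. With ordinary matrix arithmetic the costs are as follows.

| Mean squared error | Loop expansion | Direct simulation |
|---|---|---|
| $N^{-1}$ (extended Plefka) | $N^2$ | $N^3$ |
| $N^{-2}$ | $N^3$ | $N^4$ |
| $N^{-3}$ | $N^3$ | $N^5$ |
| $N^{-k}$ | $N^{2+\lfloor k/2\rfloor}$ | $N^{k+2}$ |

## 7. Summary and Discussion

We have shown that the extended Plefka equations are the leading term of a complete asymptotic expansion of the kinetic Ising model on a given random network. Their mean field, noise and memory terms cancel all dangling bonds of multiplicity one and two, while causality bounds the depth of the remaining diagrams. A diagram of high degree must then contain many loops or bonds of high multiplicity, and is small in $N$. No weak coupling assumption is needed. The first correction (12) lowers the mean squared error from order $1/N$ to order $1/N^2$ for Gaussian couplings of any symmetry.

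The results concern fixed $T$ and $k$. The constants can grow rapidly with both, and the exact single-spin averages involve sums over $2^{T+1}$ trajectories. We do not claim that the series converges at fixed $N$, or that it describes stationary or aging regimes. We have made no numerical tests, so the system sizes at which the corrections become useful remain to be determined. Bounds uniform in time, and the use of the corrected marginals for inferring couplings, are natural next questions.

## Appendix A. Regularity of the single-spin quantities

Here we prove Lemma 1. All derivatives of $\rho$ are bounded, so the $\partial_y^\nu w_i$, and with them $m_i,C_i,R_i$, are bounded. Let $\theta_i$ collect the entries of $m_i,C_i,R_i$ up to a given time. We show by induction on that time that every $J$-derivative of positive order of the vector $(\theta_i)_i$ has Euclidean norm $O((1+\|J\|)^\kappa)$. At time zero $\theta$ does not depend on $J$.

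By (4), $u-h$, $Q$ and $K$ are obtained by applying the matrices $(J_{ij})$, $(J_{ij}^2)$ and $(J_{ij}J_{ji})$ to components of $\theta$. By Schur's inequality for entrywise products, these matrices have norm at most $1+\|J\|^2$. Their derivatives have at most two non-zero entries, each bounded by $2+2\|J\|$. Leibniz's rule extends the claim to $(u,Q,K)$.

The marginal of $w_i$ up to the next time, and its $y$-derivatives, are functions of $(u_i,Q_i,K_i,m_i)$. A derivative in $Q_i$ acts as $\frac12\partial_y\partial_y$; for singular $Q_i$, add $\varepsilon$ times the identity and let $\varepsilon\to0$. All derivatives of these functions are thus bounded by powers of $1+|K_i|=O(1+\|J\|^2)$. The Euclidean norm of an entrywise product of vectors is at most the product of their norms, so the chain rule gives the claim at the next time. It gives the same bound for every $\partial_y^\nu w_i$. ∎

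## Appendix B. Power counting

To prove Lemma 3, take $p$ even and expand $\mathbb E_JS^p$. Each term superposes $p$ copies of the graph. Let $\Gamma$ be their union, with multiplicities $\mu_e$ added, and let $W$ be the product of their regular weights.

Let $I$ be the set of bonds of $\Gamma$ with total multiplicity one. For $e\in I$, let $\Pi_e$ set $J_e=0$ in $W$, and put $\Delta_e=1-\Pi_e$. Then

$$
W=\sum_{I'\subset I}\Delta_{I'}\Pi_{I\setminus I'}W .
$$

In each term, a coupling on a bond of $I\setminus I'$ is independent of all other factors and contributes its mean, which is $O(1/N)$. Regularity gives

$$
|\Delta_{I'}\Pi_{I\setminus I'}W|=O\Big((1+\|J\|)^\kappa\prod_{e\in I'}|J_e|\Big),
$$

so each bond of $I'$ acquires a second factor $|J_e|$. By Hölder's inequality the expectation is $O(\prod_eN^{-\max(\mu_e,2)/2})$. A given pattern of overlaps has at most $N^{v(\Gamma)}$ placements, so it contributes

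$$
O\big(N^{-b(\Gamma)-x(\Gamma)/2}\big). \tag{B.1}
$$

Let $n_e$ be the number of copies that use the bond $e$. Merge the roots and choose a spanning tree of $\Gamma$. Each copy contains at most $v$ tree bonds, hence at least $b$ of the $b(\Gamma)$ other bonds. Therefore

$$
pb\le2b(\Gamma)+\sum_e(n_e-2)_+ .
$$

For $n\ge2$ positive integers $\mu^1,\dots,\mu^n$ we have $\sum_r(\mu^r-2)_++n-2\le\sum_r\mu^r-2$. Applying this bond by bond gives

$$
px+\sum_e(n_e-2)_+\le x(\Gamma).
$$

Adding the two inequalities yields $2b(\Gamma)+x(\Gamma)\ge p(b+x)$. Since the number of patterns is bounded, Lemma 3 follows. ∎

We now justify (13), using (B.1) with $p=2$.

Consider first a ring diagram that contains a double bond. If $b(\Gamma)\ge2$, then (B.1) is $O(N^{-2})$. If $b(\Gamma)=1$, the two copies occupy the same bonds, so $x(\Gamma)\ge2$ and the same bound holds.

For a path ending in a triple bond, $x(\Gamma)\ge2$, so only $b(\Gamma)=0$ needs attention. The two triple bonds then lie at the same depth in a tree. Either they coincide, and $x(\Gamma)\ge4$, or each has total multiplicity exactly three. In the latter case their monomials have mean zero. We may include them in $I$, and each gains a factor $N^{-1/2}$. In all cases the second moment is $O(N^{-2})$.

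## Appendix C. Concentration of empirical averages

The proof of Lemma 4 uses a weak law of large numbers at fixed couplings.

**Lemma 5.** *Let $\|J\|\le\Lambda$ and run $p$ independent copies of (1). Let $f_j$ be a function of the spins and fields of site $j$ in these copies, bounded by one and 1-Lipschitz in the fields. Then $N^{-1}\sum_jf_j$ is within $O(N^{-4c})$ of its mean, with $c=2^{-T-4}$, outside an event of probability $O(e^{-c_1\sqrt N})$ for some $c_1>0$.*

*Proof.* Couple two evolutions through common uniform random numbers, and let $d(t)$ be the number of differing spins at time $t$ divided by $N$. By Cauchy–Schwarz, the average absolute difference of their fields is $O(\sqrt{d(t)})$. So is the conditional mean of $d(t+1)$.

Let $M_t$ be the conditional expectation of $N^{-1}\sum_jf_j$ given the history up to time $t$. Iterating the last bound with Jensen's inequality, a change of the spins at time $t$ alters $M_t$ by $O(d(t)^{2^{-T}})$.

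Given the past, the $pN$ spins at time $t$ are independent. For a product measure, the Hamming neighbourhood of radius $N^{3/4}$ of any set of probability at least $1/2$ has probability $1-O(e^{-c_1\sqrt N})$ [20]. With this probability $M_t$ is within $O(N^{-2^{-T}/4})$ of its conditional median. Being bounded, it is then equally close to its conditional mean. Summing over $t$ proves the lemma. ∎

## Appendix D. Details on the cavity field

Here we prove Lemma 4. We write $\tilde O$ for bounds that hold up to powers of $\log N$.

### The decomposition

Let $\mathsf E^{\rm c}$ be the average in the model (1) with the sites of $D$ deleted, and let $g_j$ be its fields. This model is independent of the vectors $\mathbf J_j=(J_{aj},J_{ja})_{a\in D}$, $j\notin D$, which are also independent of each other. Put

$$
\lambda_j=\sum_{a\in A}J_{aj}\zeta_a,\qquad\eta_j=\sum_{a\in D}J_{ja}\sigma_a,\qquad
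z_j=e^{\lambda_j\cdot s_j}\prod_{\tau<T}\frac{\rho\big(s_j(\tau+1)[g_j(\tau)+\eta_j(\tau)]\big)}{\rho\big(s_j(\tau+1)g_j(\tau)\big)} .
$$

Clamping $D$ adds the field $\eta_j$ at site $j$. Hence, exactly,

$$
G=e^{\ell}\,\mathsf E^{\rm c}\prod_{j\notin D}z_j,\qquad\ell=\sum_{a\in D}\lambda_a\cdot\sigma_a .
$$

By normalization, $\mathsf E^{\rm c}z_j=1$ when $\lambda_j=0$. The second order Taylor polynomial of $\log\mathsf E^{\rm c}z_j$ in $(\lambda_j,\eta_j)$ is therefore

$$
q_j=\lambda_j\cdot\tilde m_j+\tfrac12\lambda_j\cdot\tilde C_j\lambda_j+\lambda_j\cdot\tilde R_j\eta_j .
$$

Here $\tilde m_j$, $\tilde C_j\ge0$ and $\tilde R_j$ are the exact mean, covariance and response in the deleted model. They are bounded, since $\log\rho$ has bounded derivatives. Put $\bar z_j=e^{q_j}$ and $q=\ell+\sum_jq_j$, and consider

$$
G_\beta=e^\ell\,\mathsf E^{\rm c}\prod_j\big[\bar z_j+\beta(z_j-\bar z_j)\big].
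$$

Taylor's formula in $\beta$ gives $G=e^qH_n+\mathcal E_n$, with

$$
H_n=\sum_{|I|<n}\mathsf E^{\rm c}\prod_{j\in I}\Big(\frac{z_j}{\bar z_j}-1\Big),\qquad|\mathcal E_n|\le\int_0^1|\partial_\beta^nG_\beta|\,d\beta ,
$$

where $I$ runs over sets of sites outside $D$.

Let $\Omega$ be the event that $\|J\|\le\Lambda$, that $\max|J_{ij}|\le N^{-1/2}\log N$, and that $|\sum_{j\notin D}J_{aj}\tilde m_j(\tau)|\le\log N$ for all $a\in A$ and $\tau$. It has overwhelming probability by (2) and independence. On $\Omega$ the coefficients of $q$ are $O(\log N)$. For $|\zeta|\le N^{1/3}$, all $\lambda_j$ and $\eta_j$ are $o(1)$, so every summand of $H_n$ is bounded. This proves part 1.

### The remainder

Let $\zeta\in\mathcal S$ and let $p$ be even. On $\Omega$ the factor $e^\ell$ is bounded, so we drop it. Fix the couplings of the deleted model, with norm at most $\Lambda$, and average $|\partial_\beta^nG_\beta|^p$ over all the $\mathbf J_j$.

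Introduce $p$ replicas of the deleted model, with separate parameters $\beta_1,\dots,\beta_p$. In half of them, conjugate $z_j$ and $\bar z_j$. The average over the $\mathbf J_j$ factorizes. The result is the replica average of $\partial_{\beta_1}^n\cdots\partial_{\beta_p}^n\Phi$ at $\beta_1=\dots=\beta_p=\beta$, where

$$
\Phi=\prod_j\sum_{S\subset\{1,\dots,p\}}\chi_{j,S}\prod_{r\in S}\beta_r,\qquad
\chi_{j,S}=\mathbb E_{\mathbf J_j}\prod_{r\in S}(z_j^r-\bar z_j^r)\prod_{r\notin S}\bar z_j^r .
$$

We estimate the $\chi_{j,S}$ by Taylor expansion in $\mathbf J_j$. The derivatives of the integrand, and of its gradient in the fields, are at most $\tilde O(1)\exp[\tilde O(1)(|\mathbf J_j|+|\mathbf J_j|^2)]$. By (2), a Taylor remainder of order $r$ thus has mean $\tilde O(N^{-r/2})$, and a linear term has mean $\tilde O(1/N)$. This gives three facts.

- For $S=\emptyset$, $\chi_{j,\emptyset}=1+\tilde O(1/N)$. Since $\tilde C_j\ge0$, $|\bar z_j|$ is at most its value at ${\rm Re}\,\zeta$. Therefore $0<\chi_{j,\emptyset}\le1+O(1/N)$, with no logarithms, and $\prod_j\chi_{j,\emptyset}=O(1)$.
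- For $S\ne\emptyset$, the integrand vanishes to order $|S|$ at $\mathbf J_j=0$, for all values of the fields. So $\chi_{j,S}$ and its gradient in the fields are $\tilde O(N^{-\max(1,|S|/2)})$.
- For $S\neq\emptyset$, the replica average of $\chi_{j,S}$ is $\tilde O(N^{-3/2})$. Indeed the replicas are independent, and $\mathsf E^{\rm c}z_j$ agrees with $\bar z_j$ to second order.

Put $\Xi_S=\sum_j\chi_{j,S}$. For $|S|\ge3$ the second fact gives $\Xi_S=\tilde O(N^{-|S|/6})$. For $|S|=1,2$, the last two facts and Lemma 5 give $\Xi_S=\tilde O(N^{-4c})$, outside a set of replica configurations of probability $O(e^{-c_1\sqrt N})$. Outside this set, $\Xi_S=O(N^{-c|S|})$ for all $S\ne\emptyset$.

Now let the $\beta_r$ be complex, with $|\beta_r|\le2N^c$. Each factor of $\Phi$ is $1+\tilde O(N^{2c-1})$, and the squares of these deviations sum to $o(1)$. Taking logarithms,

$$
|\Phi|\le\Big(\prod_j\chi_{j,\emptyset}\Big)\exp\Big(\sum_{S\ne\emptyset}(2N^c)^{|S|}|\Xi_S|+o(1)\Big)=O(1).
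$$

Cauchy's estimate gives $\partial_{\beta_1}^n\cdots\partial_{\beta_p}^n\Phi=O(N^{-cnp})$ on $[0,1]^p$.

On the exceptional set we still have $|\Phi|\le e^{\tilde O(1)}$ for $|\beta_r|\le2$, so its contribution is smaller than any power of $N$. Hence $\|1_\Omega\,\partial_\beta^nG_\beta\|_p=O(N^{-cn})$, uniformly in $\beta\in[0,1]$ and $\zeta\in\mathcal S$. This proves part 2. ∎

## References

[1] Bachschmid-Romano L, Battistin C, Opper M and Roudi Y 2016 Variational perturbation and extended Plefka approaches to dynamics on random networks: the case of the kinetic Ising model, arXiv:1607.08379

[2] Eissfeller H and Opper M 1992 *Phys. Rev. Lett.* **68** 2094

[3] Roudi Y and Hertz J 2011 *J. Stat. Mech.* P03031

[4] Mézard M and Sakellariou J 2011 *J. Stat. Mech.* L07001

[5] Bravi B, Sollich P and Opper M 2016 *J. Phys. A: Math. Theor.* **49** 194003

[6] Aguilera M, Moosavi S A and Shimazaki H 2021 *Nat. Commun.* **12** 1197

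[7] Dandi Y, Gamarnik D, Pernice F and Zdeborová L 2026 Rigorous asymptotics for first-order algorithms through the dynamical cavity method, arXiv:2603.14573

[8] Jones C and Pesenti L 2024 Fourier analysis of iterative algorithms, arXiv:2404.07881

[9] Arnese M and Hu K 2026 Quantitative propagation of chaos and universality for asymmetric Langevin spin glass dynamics, arXiv:2604.05234

[10] Georges A and Yedidia J S 1991 *J. Phys. A: Math. Gen.* **24** 2173

[11] Montanari A and Rizzo T 2005 *J. Stat. Mech.* P10011

[12] Chertkov M and Chernyak V Y 2006 *J. Stat. Mech.* P06009

[13] Schmidhuber A and Zlokapa A 2026 Polynomial-time classical algorithms for mean-field models up to the glass transition, arXiv:2610.06807

[14] Harbuzova A, Lepsveridze S, Majid M and Moitra A 2026 Color coding for the Sherrington–Kirkpatrick model, arXiv:2610.10443

[15] Talagrand M 2011 *Mean Field Models for Spin Glasses* vol I (Springer)

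[16] Aizenman M, Lebowitz J L and Ruelle D 1987 *Commun. Math. Phys.* **112** 3

[17] Erdős L, Knowles A and Yau H-T 2013 *Ann. Henri Poincaré* **14** 1837

[18] Curticapean R, Dell H and Marx D 2017 Homomorphisms are a good basis for counting small subgraphs, *Proc. 49th ACM STOC* 210

[19] Vershynin R 2018 *High-Dimensional Probability* (Cambridge University Press)

[20] Ledoux M 2001 *The Concentration of Measure Phenomenon* (American Mathematical Society)
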